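\documentclass[10pt]{article}
\usepackage[left=1in,top=1in,right=1in,bottom=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,latexsym,indentfirst}

\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{An elementary proof of local well-posedness\\ for the periodic ``good'' Boussinesq equation\footnote{Mathematics Subject Classification: 35B30, 35Q53, 35Q55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Farah and Scialom that the periodic ``good'' Boussinesq equation is locally well-posed in $H^s(\T)$ for $s>-1/4$. The nonlinear estimate comes from one pointwise inequality and Young's convolution inequality, without Strichartz estimates or dyadic decompositions.
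\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem for the ``good'' Boussinesq equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{NLB}
\left\{
\begin{array}{l}
u_{tt}-u_{xx}+u_{xxxx}+(u^2)_{xx}=0,\quad x\in\T,\ t>0,\\
u(0,x)=\phi(x),\quad u_t(0,x)=\psi_x(x).
\end{array}\right.
\end{equation}
The equation belongs to a family of models for nonlinear dispersive waves that goes back to Boussinesq. We write $\phi_n$ for the $n$-th Fourier coefficient of $\phi$, put $\langle y\rangle=1+|y|$, and measure the data by
\[
\|(\phi,\psi)\|_s=\|\phi\|_{H^s}+\|\psi\|_{H^{s-1}},\qquad \|\phi\|_{H^s}=\|\langle n\rangle^s\phi_n\|_{l^2_n}.
\]

On the line, local well-posedness (LWP) was proved by Bona and Sachs \cite{BS} for regular data, by Linares \cite{L} for $s=0$ and by Farah \cite{F} for $s>-1/4$. On the circle, Fang and Grillakis \cite{FG} reached $s=0$ with the method of Bourgain \cite{B}, and Farah and Scialom \cite{FS} reached $s>-1/4$. Later, Oh and Stefanov \cite{OS} obtained $s>-3/8$ by a normal form, and Kishimoto \cite{K} obtained the sharp range $s\geq-1/2$ in modified Bourgain spaces. For recent global results with small data at $s=-1/2$, see \cite{CS,HG}.

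Our purpose is to give a simpler proof of the results of \cite{FS}. We do not treat the rougher data of \cite{OS,K}. The function spaces are those of \cite{FS}.

\begin{defi}
Let $\gamma(n)=\sqrt{n^2+n^4}$. For $s,b\in\R$, $X_{s,b}$ is the space of tempered distributions on $\R\times\T$ with finite norm
\[
\|u\|_{X_{s,b}}=\|\langle n\rangle^s\langle|\tau|-\gamma(n)\rangle^b\,\widetilde u(\tau,n)\|_{l^2_nL^2_\tau},
\]
$\widetilde u$ being the Fourier transform in both variables. For $b>1/2$ and a compact interval $I$, $X_{s,b}(I)$ is the Banach space of restrictions to $I\times\T$, with the quotient norm. We write $X^T_{s,b}=X_{s,b}([0,T])$.
\end{defi}

The nonlinearity enters through the symmetric bilinear operator
\[
\widetilde{B(u,v)}(\tau,n)=\frac{n^2}{\gamma(n)}\,(\widetilde u*\widetilde v)(\tau,n)\quad(n\neq0),\qquad \widetilde{B(u,v)}(\tau,0)=0.
\]
The next three statements contain Theorems 1.1--1.3 of \cite{FS}. The first also includes the endpoint $s=-a/2$, which is not stated there.

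\begin{theo}\label{t1}
Let $1/4<a<1/2<b$ and $s\geq-a/2$. There is $c=c(a,b,s)$ such that, for all $u,v\in X_{s,b}$,
\begin{equation}\label{BE}
\|B(u,v)\|_{X_{s,-a}}\leq c\,\|u\|_{X_{s,b}}\|v\|_{X_{s,b}}.
\end{equation}
\end{theo}

\begin{theo}\label{t2}
If $a,b\in\R$ and $s<-a/2$, then \eqref{BE} is false. In particular, it is false whenever $s\leq-1/4$ and $a<1/2$.
\end{theo}

\begin{theo}\label{t3}
Let $s>-1/4$ and $1/2<b<\min\{3/4,1+2s\}$. For every $M>0$ there is $T=T(M,s,b)>0$ with the following properties.
\begin{enumerate}
\item[$(i)$] If $\|(\phi,\psi)\|_s<M$, then \eqref{NLB} has exactly one solution $u\in C([0,T];H^s(\T))\cap X^T_{s,b}$.
\item[$(ii)$] The map $(\phi,\psi)\mapsto u$ is Lipschitz from the ball $\|(\phi,\psi)\|_s<M$ to this space.
\item[$(iii)$] If a pair $(\phi,\psi)$ in this ball belongs to $H^{s'}\times H^{s'-1}$ for some $s'>s$, then $u\in C([0,T];H^{s'}(\T))\cap X^T_{s',b}$, with the same $T$. The solution map is Lipschitz from a neighborhood of $(\phi,\psi)$ in $H^{s'}\times H^{s'-1}$ to this space.
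\end{enumerate}
\end{theo}

The difficulty lies in \eqref{BE}. The proof in \cite{FS} follows Kenig, Ponce and Vega \cite{KPV}. It reduces six sign configurations to two, subdivides these, and bounds five suprema with three calculus lemmas. The shortest alternative that we know is the bilinear lemma of \cite{OS}, which recovers $s>-1/4$ when no smoothing is asked for. It uses a dyadic decomposition in the modulations, a discussion of signs and Bourgain's $L^4$ estimate \cite{B}. That estimate, which also underlies \cite{K}, is itself proved by counting lattice points and summing dyadically.

We observe that the $L^4$ estimate is not needed. The absolute values of three interacting frequencies have the form $p\leq q\leq p+q$, and the triangle inequality shows that the largest modulation is at least a constant times
\begin{equation}\label{AR}
(p+q)^2-p^2-q^2=2pq.
\end{equation}
For $a>1/3$, the factor $(pq)^{-a}$ cancels the Sobolev weights and still leaves a square summable power of the \emph{smallest} frequency $p$. Young's inequality then finishes the proof. This gives LWP for every $s>-1/4$, with no counting argument and no cases. One more paragraph covers the remaining exponents $1/4<a\leq1/3$.

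The principle that a large resonance function can replace Strichartz estimates is known for equations of Korteweg--de Vries type; see Babin, Ilyin and Titi \cite{BIT}, Gubinelli \cite{G}, and Molinet and Vento \cite{MV}. For \eqref{NLB}, the closest precedent is the fixed-time bound for the normal form in \cite{OS}, which also combines resonance denominators with Young's inequality. Here we apply this principle to \eqref{BE} itself. The linear estimates and the fixed point argument are standard and the counterexample is that of \cite{FS}; they are included for completeness.

Section 2 contains the linear estimates and Section 3 the bilinear one. Theorems \ref{t3} and \ref{t2} are proved in Sections 4 and 5.

\section{Preliminary Results}

We write $u(t,x)=\sum_nu_n(t)e^{inx}$ and $\widehat g(\tau)=\frac1{2\pi}\int e^{-it\tau}g(t)\,dt$, so that $\widetilde u(\tau,n)=\widehat{u_n}(\tau)$ and $\widetilde{uv}=\widetilde u*\widetilde v$. For functions of time, $\|g\|_{H^b}=\|\langle\tau\rangle^b\widehat g\|_{L^2}$. We fix $\theta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Constants implied by $\lesssim$ and $\sim$ depend only on the exponents involved.

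In terms of Fourier coefficients, \eqref{NLB} reads $u_n''+\gamma(n)^2u_n=\gamma(n)B(u,u)_n$. As in \cite{FS}, a solution means a solution of the corresponding integral equation
\begin{equation}\label{INT}
u=U(\phi,\psi)+DB(u,u)\quad\text{on }[0,T],
\end{equation}
where
\[
U(\phi,\psi)_n(t)=\cos(t\gamma(n))\,\phi_n+\frac{\sin(t\gamma(n))}{\gamma(n)}\,in\psi_n,\qquad
(DF)_n(t)=\sum_\pm\frac{\pm e^{\pm it\gamma(n)}}{2i}\int_0^te^{\mp it'\gamma(n)}F_n(t')\,dt'.
\]
The term containing $\psi_n$ is zero for $n=0$. If $g\in H^{-a}(\R)$ with $a<1/2$, its primitives lie in $H^{1-a}_{\rm loc}$ and are therefore continuous; $\int_0^tg$ denotes the one vanishing at $0$.

For $b>1/2$ we have $\int\langle|\tau|-\gamma(n)\rangle^{-2b}d\tau\leq2\int\langle\tau\rangle^{-2b}d\tau<\infty$. By Cauchy--Schwarz,
\begin{equation}\label{L1}
\|\langle|\tau|-\gamma(n)\rangle^{-b}f\|_{L^1_\tau}\lesssim\|f\|_{L^2_\tau}\quad\text{uniformly in }n.
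\end{equation}
Hence each $u_n$ is continuous when $u\in X_{s,b}$, and $\sum_n\langle n\rangle^{2s}\sup_t|u_n(t)|^2\lesssim\|u\|_{X_{s,b}}^2$. Thus $X^T_{s,b}$ embeds continuously in $C([0,T];H^s)$.

Since $||\tau|-\gamma(n)|\leq|\tau\mp\gamma(n)|$, we also have, for $a,b\geq0$,
\begin{equation}\label{TR}
\big\|\langle|\tau|-\gamma(n)\rangle^b\,(e^{\pm it\gamma(n)}g)^{\wedge}\big\|_{L^2}\leq\|g\|_{H^b},\qquad
\|e^{\mp it\gamma(n)}g\|_{H^{-a}}\leq\big\|\langle|\tau|-\gamma(n)\rangle^{-a}\,\widehat g\big\|_{L^2}.
\end{equation}
The two lemmas below correspond to Lemmas 2.1 and 2.2 of \cite{F,FS}. The proof of the second is a variant of an argument of Ginibre, Tsutsumi and Velo \cite{GTV}.

\begin{lemm}\label{l21}
If $b>1/2$ and $0<T\leq1$, then $\|U(\phi,\psi)\|_{X^T_{s,b}}\lesssim\|(\phi,\psi)\|_s$.
\end{lemm}

\noindent\textbf{Proof.} The $n$-th coefficient of the extension $\theta(t)U(\phi,\psi)$ is a linear combination of $e^{\pm it\gamma(n)}\theta(t)$ with coefficients $O(|\phi_n|+\langle n\rangle^{-1}|\psi_n|)$. Apply the first inequality in \eqref{TR}.\fim

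\begin{lemm}\label{l22}
If $0\leq a<1/2<b\leq1-a$ and $0<T\leq1$, then $\|DF\|_{X^T_{s,b}}\lesssim T^{1-a-b}\|F\|_{X_{s,-a}}$.
\end{lemm}

\noindent\textbf{Proof.} By \eqref{TR}, applied to each coefficient, it suffices to show that if $\|g\|_{H^{-a}}=1$, then $\int_0^tg$ agrees on $[0,T]$ with a function $G$ such that $\|G\|_{H^b}\lesssim T^{1-a-b}$. Write $g=g_1+g_2$, where $\widehat{g_1}$ is the restriction of $\widehat g$ to $|\tau|\leq1/T$, and take
\[
G=G_1+G_2-G_2(0)\,\theta,\qquad G_1(t)=\theta(t/T)\int_0^tg_1,\qquad \widehat{G_2}(\tau)=\frac{\widehat{g_2}(\tau)}{i\tau}.
\]
We have $\|g_1\|_{L^2}\lesssim T^{-a}$, so $|\int_0^tg_1|\lesssim T^{1/2-a}$ for $|t|\leq2T$. Therefore $\|G_1\|_{L^2}\lesssim T^{1-a}$ and $\|G_1\|_{H^1}\lesssim T^{-a}$, and interpolation gives $\|G_1\|_{H^b}\lesssim T^{1-a-b}$. Finally, $\langle\tau\rangle^{a+b}/|\tau|\lesssim T^{1-a-b}$ for $|\tau|>1/T$. Since $b>1/2$, it follows that $|G_2(0)|\lesssim\|G_2\|_{H^b}\lesssim T^{1-a-b}$.\fim

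\section{Bilinear estimates}

Throughout this section $n=n_1+n_2$, $\tau=\tau_1+\tau_2$ and
\[
\sigma=|\tau|-\gamma(n),\qquad\sigma_j=|\tau_j|-\gamma(n_j),\qquad L=\max\{\langle\sigma\rangle,\langle\sigma_1\rangle,\langle\sigma_2\rangle\},
\]
\[
p=\min\{|n|,|n_1|,|n_2|\},\qquad m=\frac{\langle n\rangle^s}{\langle n_1\rangle^s\langle n_2\rangle^s},\qquad\rho=\max\{0,-s\}.
\]
We begin with the pointwise inequality.

\begin{lemm}\label{l31}
If $n\neq0$ and $r\geq2\rho$, then $m\lesssim\langle p\rangle^{\rho-2r}L^r$.
\end{lemm}

\noindent\textbf{Proof.} If $p=0$, then $n_1=0$ or $n_2=0$, so $m=1$ and there is nothing to prove. Let $p\geq1$, and list $|n|,|n_1|,|n_2|$ in increasing order as $p,q,p+q$. Since
\begin{equation}\label{GA}
0\leq\gamma(k)-k^2\leq1/2\qquad(k\in\Z),
\end{equation}
the numbers $|\tau|,|\tau_1|,|\tau_2|$ are within $L$ of $n^2,n_1^2,n_2^2$, respectively. Each of $|\tau|,|\tau_1|,|\tau_2|$ is at most the sum of the other two. Hence $(p+q)^2\leq p^2+q^2+3L$, which by \eqref{AR} means $2pq\leq3L$.

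Next, $m\lesssim q^{2\rho}p^{-\rho}$. For $s\geq0$ this follows from $\langle n\rangle\leq\langle n_1\rangle\langle n_2\rangle$, and for $s<0$ from $\langle n\rangle\geq p$ and $\langle n_j\rangle\leq3q$. Since $q\geq p$ and $r\geq2\rho$, we conclude that
\[
m\lesssim(pq)^r\,q^{2\rho-r}p^{-\rho-r}\leq(pq)^r\,p^{\rho-2r}\lesssim L^r\langle p\rangle^{\rho-2r}.
\]
\fim

Call a kernel $K(\tau_1,n_1,\tau_2,n_2)\geq0$ \emph{admissible} if, for all $f,g\geq0$,
\[
\Big\|\sum_{n_1}\int K\,f(\tau_1,n_1)\,g(\tau_2,n_2)\,d\tau_1\Big\|_{l^2_nL^2_\tau}\lesssim\|f\|_{l^2_nL^2_\tau}\|g\|_{l^2_nL^2_\tau}.
\]

\begin{lemm}\label{l32}
If $b,\beta>1/2$, then $K_\beta=\langle p\rangle^{-\beta}\big(\langle\sigma_1\rangle^{-b}+\langle\sigma_2\rangle^{-b}\big)$ is admissible.
\end{lemm}

\noindent\textbf{Proof.} Put $F(k)=\|f(\cdot,k)\|_{L^2}$, $G(k)=\|g(\cdot,k)\|_{L^2}$ and $h(k)=\langle k\rangle^{-\beta}$, and note that $h\in l^2$. By \eqref{L1} and Young's inequality $L^1*L^2\subset L^2$, the $L^2_\tau$ norm of the expression to be estimated is at most a constant times
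\[
\sum_{n_1}h(p)F(n_1)G(n_2)\leq\big[h\cdot(F*G)+(hF)*G+F*(hG)\big](n).
\]
Each of the three terms has $l^2$ norm at most $\|h\|_{l^2}\|F\|_{l^2}\|G\|_{l^2}$. For the first we use $l^2*l^2\subset l^\infty$, and for the others $hF,hG\in l^1$ and $l^1*l^2\subset l^2$.\fim

\noindent\textbf{Proof of Theorem \ref{t1}.} Take $f=\langle n\rangle^s\langle\sigma\rangle^b|\widetilde u|$ and $g=\langle n\rangle^s\langle\sigma\rangle^b|\widetilde v|$. Since $n^2\leq\gamma(n)$, it suffices to prove that
\[
K=\frac{m\,\mathbf 1_{n\neq0}}{\langle\sigma\rangle^a\langle\sigma_1\rangle^b\langle\sigma_2\rangle^b}
\]
is admissible. This also shows that the convolution defining $B(u,v)$ converges absolutely almost everywhere. By hypothesis, $2\rho\leq a$.

\smallskip
\emph{Step 1: $a>1/3$ or $s\geq0$.} We have $(L/\langle\sigma\rangle)^a\leq\langle\sigma_1\rangle^b+\langle\sigma_2\rangle^b$, so Lemma \ref{l31} with $r=a$ gives
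\[
K\lesssim K_{2a-\rho}.
\]
If $a>1/3$, then $2a-\rho\geq3a/2>1/2$. If $s\geq0$, then $2a-\rho=2a>1/2$. Thus $K$ is admissible by Lemma \ref{l32}.

\smallskip
\emph{Step 2: the remaining exponents.} Use Lemma \ref{l31} with $r=a$ where $L=\langle\sigma\rangle$, and with $r=1/2$ elsewhere. This gives
\[
K\lesssim\mathbf 1_{n\neq0}\,\langle\sigma_1\rangle^{-b}\langle\sigma_2\rangle^{-b}+K_{1-\rho}.
\]
The last kernel is admissible because $\rho<1/4$. For the first we use a classical argument (compare \cite{Z,KPV}). By Cauchy--Schwarz in $(\tau_1,n_1)$, it is enough to bound $\sum_{n_1}\int\langle\sigma_1\rangle^{-2b}\langle\sigma_2\rangle^{-2b}d\tau_1$ uniformly in $\tau$ and $n\neq0$. By \eqref{GA}, $\langle\sigma_j\rangle^{-2b}\lesssim\sum_\pm\langle\tau_j\pm n_j^2\rangle^{-2b}$. After a translation in $\tau_1$, we are left with the four expressions
\[
\int\langle\lambda\rangle^{-2b}\sum_{n_1}\langle\tau-\lambda-P(n_1)\rangle^{-2b}\,d\lambda,\qquad P(n_1)=\pm n_1^2\pm(n-n_1)^2.
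\]
Since $n\neq0$, the integer polynomial $P$ has degree one or two, and takes each value at most twice. The inner sum is thus at most $2\sup_{y\in\R}\sum_{k\in\Z}\langle y-k\rangle^{-2b}<\infty$, and $\langle\lambda\rangle^{-2b}$ is integrable.\fim

\begin{rema}
Step 1 alone yields Theorem \ref{t3} for every $s>-1/4$ when $b<2/3$, since one can then choose $a>1/3$ in the next section. Step 2 serves only to cover all the auxiliary exponents $a,b$ allowed in \cite{FS}.
\end{rema}

\section{Local well-posedness}

\noindent\textbf{Proof of Theorem \ref{t3}.} Choose $a$ with $\max\{1/4,-2s\}<a<1-b$, and put $\kappa=1-a-b>0$. By \eqref{BE}, $B(u,v)$ is the limit in $X_{s,-a}$ of the expressions obtained by truncating the Fourier series of $u$ and $v$ in $x$. These involve only pointwise products in time. Hence $B(u,v)$ on an open time interval depends only on $u$ and $v$ on that interval, and $DB$ is well defined on $X^T_{s,b}\times X^T_{s,b}$. Lemmas \ref{l21} and \ref{l22} and Theorem \ref{t1} provide a constant $C$ such that, for $0<T\leq1$,
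\begin{equation}\label{FP}
\|U(\phi,\psi)\|_{X^T_{s,b}}\leq C\|(\phi,\psi)\|_s,\qquad
\|DB(u,v)\|_{X^T_{s,b}}\leq CT^\kappa\|u\|_{X^T_{s,b}}\|v\|_{X^T_{s,b}}.
\end{equation}
As $X^T_{s,b}$ embeds in $C([0,T];H^s)$, it is enough to work in $X^T_{s,b}$.

\smallskip
\emph{Existence and Lipschitz dependence.} Fix $T\leq1$ with $8C^2MT^\kappa\leq1$, and note that $B(u,u)-B(v,v)=B(u+v,u-v)$. If $\|(\phi,\psi)\|_s<M$, then by \eqref{FP} the right side of \eqref{INT} maps the closed ball of radius $2CM$ in $X^T_{s,b}$ to itself, with Lipschitz constant $1/2$. Its fixed point is a solution. The fixed points $u,u^*$ for two pairs of data satisfy
\[
\|u-u^*\|_{X^T_{s,b}}\leq C\|(\phi-\phi^*,\psi-\psi^*)\|_s+\tfrac12\|u-u^*\|_{X^T_{s,b}},
\]
which gives $(ii)$.

\smallskip
\emph{Uniqueness.} Let $u,v\in X^T_{s,b}$ be solutions of any size with the same data. Suppose that they agree on $[0,t_0]$ for some $t_0<T$, as they do for $t_0=0$. In the identity $u-v=DB(u+v,u-v)$ the integration can then start at $t_0$. The norms are invariant under time translation, so on $I=[t_0,\min\{t_0+\delta,T\}]$ we obtain from \eqref{FP}
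\[
\|u-v\|_{X_{s,b}(I)}\leq C\delta^\kappa\|u+v\|_{X^T_{s,b}}\|u-v\|_{X_{s,b}(I)}.
\]
For a small $\delta>0$ independent of $t_0$, this forces $u=v$ on $I$. Finitely many steps complete the proof of $(i)$.

\smallskip
\emph{Higher regularity.} For $0<\varepsilon\leq1$, insert the weight $w(n)=(1+\varepsilon|n|)^{s'-s}$ in all the norms. The new norms are equivalent to those with index $s'$, and \eqref{FP} holds for them with the \emph{same} constant $C$. Indeed, $U$ and $D$ commute with the multiplier $w$. Also $w(n_1+n_2)\leq w(n_1)w(n_2)$, so the weighted form of \eqref{BE} follows by applying \eqref{BE} to the functions with Fourier transforms $w|\widetilde u|$ and $w|\widetilde v|$.

Let $(\phi,\psi)$ be as in $(iii)$. By dominated convergence, its weighted norm tends to $\|(\phi,\psi)\|_s<M$ as $\varepsilon\to0$. Fix $\varepsilon$ for which it is less than $M$. The data of weighted norm less than $M$ form a neighborhood of $(\phi,\psi)$ in $H^{s'}\times H^{s'-1}$. For these data the contraction argument applies in the weighted space with the same $T$, and gives solutions in $X^T_{s',b}$ with Lipschitz dependence. By uniqueness, they are the solutions in $(i)$.\fim

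\section{Counterexample to the bilinear estimate (\ref{BE})}

\noindent\textbf{Proof of Theorem \ref{t2}.} We use the interaction from \cite[Section 4]{FS}. For a large integer $N$, let $\widetilde u$ and $\widetilde v$ be the indicator functions of
\[
\{n=N,\ |\tau-\gamma(N)|\leq1\}\quad\text{and}\quad\{n=1-N,\ |\tau+\gamma(N-1)|\leq1\}.
\]
Then $\|u\|_{X_{s,b}}\sim\|v\|_{X_{s,b}}\sim N^s$. Moreover, $(\widetilde u*\widetilde v)(\tau,1)\geq1$ on the interval of length $2$ centered at $\gamma(N)-\gamma(N-1)=2N+O(1)$. Hence $\|B(u,v)\|_{X_{s,-a}}\gtrsim N^{-a}$. If \eqref{BE} holds, then $N^{-a}\lesssim N^{2s}$ for all large $N$, and so $s\geq-a/2$.\fim

\end{document}
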